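\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tsig}{\widetilde{\sigma}_1}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{Regularity of the relative invariants of two elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 14N10, 14J26}
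\keywords{Relative invariants, ruled surfaces, quasi-modular forms, degeneration formula}

\begin{abstract}
Blomme and Schleis showed, by way of tropical curves on M\"obius strips, that the invariants of two elliptic ruled surfaces relative to a bisection are piecewise quasi-polynomial in the tangency orders and have quasi-modular generating series. We obtain both statements from one induction on the number of point constraints. It rests on Li's degeneration formula and on Abel's theorem in genus one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

\subsubsection{Ruled surfaces}
Fix $\delta\in\{0,1\}$ and a complex number $\lambda$ with $0<|\lambda|<1$. The quotient of $\CC^*\times\PP^1$ by the automorphism
$$\varphi:(z,u)\longmapsto(\lambda z,\,z^\delta/u)$$
is a ruled surface $X=\CC M_\delta$ over the elliptic curve $B=\CC^*/\langle\lambda\rangle$. As $\varphi$ exchanges $\{u=0\}$ and $\{u=\infty\}$, these two curves descend to one connected bisection $D\subset X$. The two pairs $(X,D)$ were studied by T.~Blomme and V.~Schleis \cite{BS}, who view them as complex versions of the M\"obius strip. We write $E$ for the class of $D$ and $F$ for that of a fiber, so that $E^2=F^2=0$ and $E\cdot F=2$.

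\subsubsection{Enumerative problems}
For a tuple $\mu$ of positive integers, let $|\mu|$ be its length and $\|\mu\|$ its sum. Take $g\geqslant1$ and two tuples $\mu,\nu$, and set $2b=\|\mu\|+\|\nu\|$. As in \cite[Section 2.3]{BS}, the tuples are not both empty. The \emph{relative invariant} $\N^\delta_{g,aE+bF}(\mu,\nu)$ is the virtual number of connected genus $g$ curves of class $aE+bF$ through $|\nu|+g-1$ points, meeting $D$ with orders $\mu$ at prescribed points and with orders $\nu$ at free points. Its definition is recalled in Section \ref{sec-invariants}. We form the series
$$F^\delta_{g,b}(\mu,\nu)(y)=\sum_{a\in\frac12\ZZ_{\geqslant0}}\N^\delta_{g,aE+bF}(\mu,\nu)\,y^{2a},$$
in which a term is zero if $aE+bF$ is not an integral class.

\smallskip

Invariants of this kind are piecewise polynomial in the tangency orders for Hirzebruch surfaces \cite{AB}. For completed line bundles over an elliptic curve, both piecewise polynomiality and quasi-modularity statements are found in \cite{Bl1}. The pair $(X,D)$ is treated in \cite{BS} in several stages. Tropical curves on the M\"obius strip are given multiplicities, and their count is shown to be invariant. A correspondence theorem, based on the logarithmic decomposition formula, identifies this count with $\N^\delta$. The count is then expanded over marked floor diagrams, whose multiplicities are computed, and the resulting sums are analyzed with Eisenstein series and Sturmfels' theorem on vector partition functions \cite{St}.

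\subsection{Results}

\subsubsection{Quasi-modularity and piecewise quasi-polynomiality}
We give a direct proof of the two main results of \cite{BS}, in the following combined form.

\begin{theom}[Theorem \ref{theo-main}]
Fix $\delta$, $g\geqslant 1$ and the lengths $|\mu|,|\nu|$. There are finitely many piecewise quasi-polynomial functions $R_j$ and quasi-modular forms $Q_j$ for $\Gamma_0(2^{1+\delta})$ such that, for all $\mu$ and $\nu$ of these lengths,
$$F^\delta_{g,b}(\mu,\nu)(y)=\sum_jR_j(\mu,\nu)\,Q_j(y).$$
\end{theom}

Fixing $(\mu,\nu)$ gives the quasi-modularity theorem \cite[Theorem 6.8]{BS}, with an explicit subgroup. Taking the coefficient of $y^{2a}$ gives the piecewise quasi-polynomiality theorem \cite[Theorem 6.1]{BS}, with a subdivision independent of $a$. Here, as in \cite{BS}, quasi-modular forms may be of mixed weight.

\subsubsection{Recursive formula}
We leave all contact points free, and record the homology class that they sweep in a power of $D$. Moving one point constraint into the normal bundle of $D$ gives a recursion for these classes. A dimension count leaves only covers of fibers and two families of elliptic curves as inputs, and Abel's theorem counts the latter. The shape stated in the theorem is preserved by the recursion. Since the gluing of homology classes is a fixed linear map, we never have to evaluate it. This is what removes the marked diagrams and the determinants.

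Specializing one point at a time is the idea of Caporaso and Harris \cite{CH}, recast as a degeneration in \cite{IP}. That the degeneration formula can replace floor decomposition is well known \cite{CP,Bo}, and is mentioned in \cite{BS}. The closest arguments to ours are those of Blomme \cite{Bl2} and Blomme--Carocci \cite{BC}, who use it to prove regularity for bielliptic surfaces and for completed line bundles over an elliptic curve. Lemma \ref{lem-abel} appears in \cite{BC}, and Proposition \ref{prop-P} is a homological form of a count of covers carried out there. We include proofs of both. What we add is the direct computation on $(X,D)$ in Proposition \ref{prop-X}, whose answer is suggested by the ground floor multiplicity of \cite{BS}, and the induction.

\subsubsection{The tropical count}
In \cite{BS} the two theorems are written with the symbol $N^\delta$ of the tropical count, after the equality $N^\delta=\N^\delta$ of \cite[Theorem 4.3]{BS}. We work with $\N^\delta$ throughout, and no result of \cite{BS} enters the proof. We do not reprove that equality, and we do not discuss refined invariants or the periods of the quasi-polynomials.

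Starting from $\N^\delta$ also spares us a convention on degenerate tropical curves. For $\delta=0$, the horizontal circle through one of two general points, glued to the fiber through the other, is a tropical curve of genus $1$ and class $E+F$ with a four-valent vertex. The floor diagrams of \cite{BS} count it, although the multiplicity of \cite[Section 3]{BS} is defined for trivalent curves only.

\subsection{Structure}
Section \ref{sec-curves} defines the invariants and proves two lemmas on relative stable maps. Section \ref{sec-local} computes the inputs of the recursion. Section \ref{sec-regularity} states the recursion and carries out the induction.

\section{Curves on the ruled surfaces}\label{sec-curves}

\subsection{Complex setting}
We identify $D$ with $\CC^*/\langle\lambda^2\rangle$ through $z\mapsto(z,0)$. The projection $D\to B$ is an \'etale double cover, whose involution is the translation $\iota:z\mapsto\lambda z$.

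For a line bundle $L$ of degree $0$ on $D$, let $P_L\to D$ be its projective completion, with zero and infinity sections $D_0$ and $D_\infty$. Since $\varphi^2(z,u)=(\lambda^2z,\lambda^\delta u)$, we have
$$X\times_BD=P_{L_\delta},$$
where the sections of $L_\delta$ are the functions satisfying $u(\lambda^2z)=\lambda^\delta u(z)$. In particular $L_\delta$ is the normal bundle of $D$ in $X$. For some $x\in D$ we have
\begin{equation}\label{eq-L}
L_\delta\simeq\O_D(x-\iota x)^{\otimes\delta}.
\end{equation}
This is clear for $\delta=0$. For $\delta=1$, Jacobi's function $\theta(z)=\sum_{j\in\ZZ}\lambda^{j^2}z^j$ satisfies $\theta(\lambda^2z)=\theta(z)/(\lambda z)$ and has one simple zero modulo $\langle\lambda^2\rangle$. The quotient $\theta(z)/\theta(\lambda z)$, also used in \cite[Section 4.1]{BS}, is therefore a meromorphic section of $L_1$ with divisor $x-\iota x$.

\subsection{Relative invariants}\label{sec-invariants}
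Let $(Y,\Delta)$ be either $(X,D)$ or $(P_L,D_0\sqcup D_\infty)$. Its \emph{base} is $B$ or $D$ respectively. In both cases $K_Y+\Delta$ is numerically trivial, because $\frac{dz}{z}\wedge\frac{du}{u}$ is globally defined up to sign.

\subsubsection{Relative stable maps}
We use the relative stable maps of J.~Li \cite{Li1,Li2}. The target of such a map is an \emph{expansion} of $Y$, obtained by attaching to each component of $\Delta$ a possibly empty chain of copies of its completed normal bundle. Over a point of the base, the expansion is a chain of projective lines. Each line has two \emph{ends}, where it meets the singular locus or the boundary.

The source is a connected nodal curve of genus $g$, with $m\geqslant1$ contact markings and $n$ interior markings. The preimage of the boundary consists of the contact markings, with prescribed orders. The preimage of the singular locus consists of nodes whose two branches go to the two sides with equal contact orders.

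Nodes and markings are called \emph{special points}. A \emph{cylinder} is a rational component which covers one of the lines by $t\mapsto t^k$, and whose only special points are the preimages $0,\infty$ of the ends. Stability implies that a contracted smooth rational component has at least three special points, and that every attached surface receives a component which is not a cylinder.

Let $d$ be the degree of the map over the base, and let $w=(w_1,\dots,w_m)$ be the contact orders. For $P_L$ we count them positively along $D_0$ and negatively along $D_\infty$, so that $\sum w_i=0$. The curve class is determined by $d$ and $w$. For $X$ it is $aE+bF$, where $2a=d$ and $2b=\|w\|$.

\subsubsection{Generating series}
The moduli stack $\overline{M}_{g,n}(Y,d,w)$ is proper, with a virtual class of dimension $g-1+m+n$. The contact markings give a map $\ev$ to $D^m$, and the interior markings give maps $\ev_j$ to $Y$. Consider the class
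\begin{equation}\label{eq-class}
\ev_*\Big(\prod_{j=1}^n\ev_j^*(\pt)\cap[\overline{M}_{g,n}(Y,d,w)]^{\mathrm{vir}}\Big)\in H_{2(g-1+m-n)}(D^m,\QQ).
\end{equation}

\begin{defi}
For $Y=X$, let $Z_{g,n}(w)$ be the sum over $d\geqslant0$ of $y^d$ times the class \eqref{eq-class}. For $Y=P_L$, let $V_{g,n}(w)$ be the sum of $y^{2d}$ times this class.
\end{defi}

In both cases the exponent of $y$ is the degree over $B$. By deformation invariance, $V_{g,n}(w)$ does not depend on $L$. The logarithmic invariants of a smooth pair equal those of Li \cite{AMW}. Thus the definition \cite[Definition 4.2]{BS} of $\N^\delta$ reads
\begin{equation}\label{eq-F}
F^\delta_{g,b}(\mu,\nu)=\big\langle\pt^{\otimes|\mu|}\otimes1^{\otimes|\nu|},\ Z_{g,\,|\nu|+g-1}(\mu,\nu)\big\rangle .
\end{equation}

We use the following general property of virtual classes. Inserting point classes gives a cycle supported on the substack where the markings go to chosen points. Wherever this substack is smooth of the expected dimension, the cycle is its fundamental class. In particular, \eqref{eq-class} vanishes if the contact points of the maps through $n$ chosen points sweep a locus of dimension less than $g-1+m-n$. Interior points are always chosen in $Y\setminus\Delta$.

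\subsection{Geometry of the curves}

\begin{lem}\label{lem-abel}
The contact points $x_1,\dots,x_m\in D$ of a relative map of degree $d$ to $P_L$, stable or not, satisfy $\O_D(\sum w_ix_i)\simeq L^{\otimes d}$.
\end{lem}

\begin{proof}
The target is a chain of copies of $P_L$. On the normalization of each component of the source, the map is a non-zero meromorphic section of the pull-back of $L$. Push the divisors of these sections forward to $D$ and add them. The sum has class $L^{\otimes d}$. A node over the singular locus is a zero on one branch and a pole of the same order on the other, so only $\sum w_ix_i$ remains.
\end{proof}

\begin{lem}\label{lem-source}
A relative stable map to $(Y,\Delta)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A smooth rational component has at least two special points, and has exactly two only if it is a cylinder.
\item If all components are cylinders, except possibly one which is mapped to $Y$, then the target is $Y$ and the source is irreducible.
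\item If $g=1$, $d>0$ and the markings lie over distinct points of the base, then the source is a smooth elliptic curve with chains of cylinders attached.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The component lies over one point of the base. If it is contracted, it has at least three special points. Otherwise it covers a line, and all preimages of the two ends are special. If there are only two of them, the cover is $t\mapsto t^k$.

(ii) By stability no surface is attached to $Y$. The special points of a cylinder are then contact markings, so a cylinder meets no other component.

(iii) Some component dominates the base, and it is not rational. The source is thus a smooth elliptic curve with rational trees attached. A tree lies over one point of the base, so it carries at most one marking. If it has $s$ components, they have at most $2(s-1)+2=2s$ special points in total. By (i), they are all cylinders.
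\end{proof}

\section{Invariants with at most one point constraint}\label{sec-local}

We compute $Z_{g,0}$, $V_{g,0}$ and $V_{g,1}$. Let $\sigma_1(d)$ be the sum of the divisors of $d$, which is also the number of subgroups of index $d$ in $\ZZ^2$. Set
$$\tsig(d)=\sigma_1(d)-\sigma_1(d/2)=\sum_{k|d,\ k\text{ odd}}\frac dk,$$
where $\sigma_1(d/2)=0$ for odd $d$.

\subsection{Covers of a fiber}

\begin{prop}\label{prop-fiber}
For $g\geqslant1$, the series $Z_{g,0}(w)$, $V_{g,0}(w)$ and $V_{g,1}(w)$ have no constant term. For $g=0$ the only non-zero ones are, for $k\geqslant1$ and up to the order of the markings,
$$Z_{0,0}(k,k)=\tfrac1k[\{(x,\iota x)\}],\qquad V_{0,0}(k,-k)=\tfrac1k[\{(x,x)\}],\qquad V_{0,1}(k,-k)=[\pt].$$
\end{prop}

\begin{proof}
Maps of genus $0$ have $d=0$, so both claims concern maps with $d=0$. Such a map covers all the lines of one fiber of the expansion with the same degree $k\geqslant1$. It therefore has contact points at both extremities of this chain, and $m\geqslant2$. With $n\leqslant1$ point constraints, the contact points sweep a locus of dimension at most $1-n$. A non-zero class requires $g-1+m-n\leqslant1-n$, that is, $g=0$ and $m=2$.

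In this case, a source with $s$ components has $2s+n$ special points, counted on each component. A component carrying the interior marking is not a cylinder, and is mapped to $Y$. By Lemma \ref{lem-source}(i) all other components are cylinders. By (ii), the map is a cover $t\mapsto t^k$ of a fiber of $Y$. These covers are unobstructed, since $T_Y(-\log\Delta)$ is trivial on the fibers. Each has $k$ automorphisms, which permute the preimages of an interior point simply transitively. The three formulas follow.
\end{proof}

\subsection{Elliptic curves in the line bundle}
Choose an origin on $D$, and let $A_w\subset D^m$ be a fiber of the map $x\mapsto\sum w_ix_i$. If $\alpha,\beta\in H^1(D)$ satisfy $\alpha\beta=\pt$, then $[A_w]$ is Poincar\'e dual to $(\sum w_i\alpha_i)(\sum w_i\beta_i)$, where the index denotes the pull-back from a factor. Hence $[A_w]$ is a polynomial in $w$.

\begin{prop}\label{prop-P}
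We have $V_{g,0}=0$ for $g\geqslant1$, $V_{g,1}=0$ for $g\geqslant2$, and
$$V_{1,1}(w)=\sum_{d\geqslant1}d^{m-1}\sigma_1(d)\,y^{2d}\cdot[A_w].$$
\end{prop}

\begin{proof}
By Proposition \ref{prop-fiber} we may fix $d>0$. Take $L$ not torsion. By Lemma \ref{lem-abel}, the image of $\ev$ lies in
$$A=\big\{x\in D^m:\O_D(\textstyle\sum w_ix_i)\simeq L^{\otimes d}\big\},$$
a translate of $A_w$, of dimension $m-1$. The class \eqref{eq-class} thus vanishes for $g>n$. We are left with $g=n=1$, where it is a combination of the components of $A$.

Put the point constraint $p$ over the origin, and let $U\subset D^m$ be the set where $0,x_1,\dots,x_m$ are distinct. Every component of $A$ meets $U$. Indeed, its tangent space is $\{\sum w_i\xi_i=0\}$, with $m\geqslant2$ and all $w_i\neq0$. So it is not a divisor $\{x_i=0\}$, and it could be a divisor $\{x_i=x_j\}$ only for $m=2$. This last case would make $L^{\otimes d}$ trivial. It is therefore enough to compute over $U$.

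Over $U$, Lemma \ref{lem-source}(iii) puts the interior marking on the elliptic component, which is thus mapped to $P_L$. By (ii), the source is a smooth curve $C$ and the target is $P_L$. Take the interior marking as the origin of $C$. The map then consists of an isogeny $\phi:C\to D$ of degree $d$, of contact markings $q\in C^m$, and of a meromorphic section of $\phi^*L$ with divisor $\sum w_iq_i$ and value $p$ at the origin. There are $\sigma_1(d)$ isogenies, without automorphisms or deformations. The section exists exactly when $q$ lies in
$$A_\phi=\big\{q\in C^m:\O_C(\textstyle\sum w_iq_i)\simeq\phi^*L\big\},$$
and it is then unique. This description holds in families. Over $U$, the stack of maps through $p$ is thus the disjoint union of the $A_\phi$, which are smooth of the expected dimension $m-1$.

The finite map $\phi^m:C^m\to D^m$ sends each component of $A_\phi$ onto a component of $A$, so the class we seek is $\sum_\phi\phi^m_*[A_\phi]$. Finally, $\phi^m$ is \'etale of degree $d^m$, and the preimage of $A_w$ consists of $d$ translates of $A_\phi$. Hence $\phi^m_*[A_\phi]=d^{m-1}[A_w]$.
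\end{proof}

\subsection{Elliptic curves in the M\"obius surface}

\begin{prop}\label{prop-X}
We have $Z_{g,0}=0$ for $g\geqslant2$, and
$$Z_{1,0}(w)=2\sum_{\substack{d\geqslant1\\ \delta d\equiv\|w\|\bmod 2}}d^{m-1}\tsig(d)\,y^d\cdot[D^m].$$
\end{prop}

\begin{proof}
The class has dimension $g-1+m$, which exceeds $m$ for $g\geqslant2$. Let $g=1$ and $d>0$. We compute the fiber of $\ev$ over a general point $x\in D^m$. Let $f$ be a map in this fiber, and let $\phi:C\to B$ be its projection to the base.

\smallskip
\textbf{Step 1: The source is smooth.}
If $\phi$ lifted to $D$, then $f$ would lift to an expansion of $X\times_BD=P_{L_\delta}$. Lemma \ref{lem-abel} would give one of finitely many relations $\sum\pm w_ix_i=\text{constant}$, and a general $x$ satisfies none of them. So $\phi$ does not lift. By Lemma \ref{lem-source}(iii), $C$ is an elliptic curve with rational chains attached, so the restriction of $\phi$ to the elliptic component does not lift either. The attached surfaces are fibered over $D$, hence this component is mapped to $X$. By Lemma \ref{lem-source}(ii), $C$ is smooth and the target is $X$.

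\smallskip
\textbf{Step 2: Counting marked covers.}
The \'etale covers $\phi$ of degree $d$ that do not lift correspond to the subgroups of index $d$ in $\pi_1(B)$ not contained in $\pi_1(D)$. There are $\tsig(d)$ of them. For each one, there are $d^m$ choices of markings $q_i\in C$ over the images of the $x_i$, on which the $d$ deck transformations act freely. This gives $d^{m-1}\tsig(d)$ marked covers, without automorphisms.

\smallskip
\textbf{Step 3: Lifting a marked cover to $X$.}
The curve $\widetilde C=C\times_BD$ is connected of genus $1$. The involution $\iota$ acts freely on it, hence by a translation. So the class $\eta=[q-\iota q]\in\mathrm{Pic}^0(\widetilde C)$ does not depend on $q$, and has order exactly $2$. Let $\widetilde\phi:\widetilde C\to D$ be the projection, and put $\widetilde q_i=(q_i,x_i)$.

A lift of $\phi$ to $X$ is an equivariant lift of $\widetilde\phi$ to $P_{L_\delta}$. Taking the contact conditions into account, it is a meromorphic section $u$ of $\widetilde\phi^*L_\delta$ such that
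$$\mathrm{div}(u)=\sum w_i(\widetilde q_i-\iota\widetilde q_i)\qquad\text{and}\qquad u\cdot\iota^*u=z^\delta.$$
Here $z^\delta$ is seen as a nowhere vanishing section of $L_\delta\otimes\iota^*L_\delta$. The prescribed divisor has class $\|w\|\eta$. As $\widetilde\phi$ is equivariant of degree $d$, \eqref{eq-L} shows that $\widetilde\phi^*L_\delta$ has class $\delta d\,\eta$. So the first equation has a solution if and only if $\|w\|\equiv\delta d\bmod2$, and the solution is unique up to a scalar $c$. The function $u\cdot\iota^*u/z^\delta$ then has no zeros or poles. It is a non-zero constant, which rescaling $u$ multiplies by $c^2$. There are thus exactly two lifts.

These are reduced points of the fiber. Indeed, the marked cover is rigid once $x$ is fixed. A first order deformation can therefore only replace $u$ by $(1+\varepsilon c)u$, and the second equation forces $2c=0$. Each lift thus counts once.
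\end{proof}

\section{Regularity of invariants}\label{sec-regularity}

\subsection{Recursive formula}
The degeneration of $(X,D)$ to the normal cone of $D$ has central fiber $X\cup P$, where $P=P_{L_\delta}$ is glued to $X$ along $D_\infty$, and the boundary specializes to $D_0$. For $n\geqslant1$, we send the last point constraint to $P$ and keep the others in $X$. Li's degeneration formula \cite{Li2} then states that
\begin{equation}\label{eq-rec}
Z_{g,n}(w)=\sum_\Gamma\sum_k\frac{k_1\cdots k_r}{r!}\ \mathrm{gl}_\Gamma\Big(\prod_{v\in\Gamma_X}Z_{g_v,n_v}(k_v)\times\prod_{v\in\Gamma_P}V_{g_v,n_v}(w_v,-k_v)\Big).
\end{equation}
See \cite{KLR} for the formula as a product over vertices, and \cite{MP,Bo} for its use in the presence of a boundary divisor. The notation is as follows.
\begin{itemize}[label=$\ast$]
\item $\Gamma$ runs over the isomorphism classes of connected bipartite graphs with vertex set $\Gamma_X\sqcup\Gamma_P$, with edges numbered $1,\dots,r$, and with $m$ numbered legs attached to $\Gamma_P$. Each vertex has a genus $g_v$, and $b_1(\Gamma)+\sum g_v=g$. The first $n-1$ interior markings are distributed over $\Gamma_X$, and the last is on a vertex $v_0\in\Gamma_P$. The vertex $v$ receives $n_v$ of them.
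\item $k\in\ZZ_{>0}^r$ gives weights to the edges, and $w$ gives weights to the legs. The weights at $v$ form the tuples $k_v$ and $w_v$. We require $\|k_v\|=\|w_v\|$ for each $v\in\Gamma_P$. In particular every vertex has an edge, and $\|k\|=\|w\|$.
\item The linear map $\mathrm{gl}_\Gamma:H_*(D^{2r+m})\to H_*(D^m)$ intersects with the diagonal of $D\times D$ for each edge, and then projects to the factors of the legs. It depends only on $\Gamma$.
\end{itemize}

\subsection{Quasi-polynomials and quasi-modular forms}

\begin{defi}
A function $\ZZ^m\to\QQ$ is \emph{piecewise quasi-polynomial} if, for some finite arrangement of rational linear hyperplanes and some $M\geqslant1$, it is polynomial on the intersection of each face of the arrangement with each coset of $M\ZZ^m$. Faces are relatively open and of any dimension. These functions form a ring $\R_m$. Functions on $\ZZ_{>0}^m$ are extended by zero.
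\end{defi}

The next lemma is classical; compare \cite{St} and \cite[Lemma 4]{Be}.

\begin{lem}\label{lem-sum}
If $R(w,t)\in\R_{m+1}$ has finite support in $t$ for every $w$, then $\sum_{t\in\ZZ}R(w,t)$ belongs to $\R_m$.
\end{lem}

\begin{proof}
Take an arrangement and an integer $M$ for $R$. Write the hyperplanes whose equation involves $t$ as $t=\ell_i(w)$. The other hyperplanes, together with the $\{\ell_i=\ell_j\}$, form an arrangement in $\RR^m$. Choose a multiple $M'$ of $M$ with $\ell_i(M'\ZZ^m)\subset M\ZZ$ for all $i$. Let $w$ vary in one face and one coset of $M'\ZZ^m$. The order of the $\ell_i(w)$ and their classes in $\QQ/M\ZZ$ are then constant.

Sort the integers $t$ by their residue modulo $M$ and their position relative to the $\ell_i(w)$. On each part, $R$ is given by one polynomial in $(w,t)$. It vanishes on the unbounded parts, as the support is finite. A bounded part has the form $\{t_0(w)+Ms:0\leqslant s<h(w)\}$, where $t_0$ and $h$ are affine and $h(w)\in\ZZ_{\geqslant0}$. The lemma follows, because $\sum_{0\leqslant s<h}s^e$ is a polynomial in $h$.
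\end{proof}

Let $\partial=y\frac{d}{dy}$ and $G_2(y)=\sum_{d\geqslant1}\sigma_1(d)y^d$. Let $\Q_\delta$ be the smallest $\QQ$-algebra stable under $\partial$ that contains $G_2(y)$, $G_2(y^2)$ and, if $\delta=1$, also $G_2(y^4)$. With $y=e^{2\pi i\tau}$, the series $1-24G_2(y^j)$ is the Eisenstein series $E_2(j\tau)$, which is quasi-modular for $\Gamma_0(j)$. Quasi-modular forms make up a ring stable under $\partial$ \cite{KZ}. So the elements of $\Q_\delta$ are quasi-modular for $\Gamma_0(2^{1+\delta})$.

\subsection{General statement}
Call a function of $w\in\ZZ^m$ \emph{regular} if it is a finite sum of terms $R(w)\,Q(y)\,\gamma$, where $R\in\R_m$, $Q\in\Q_\delta$ and $\gamma$ is a fixed homology class. Regularity is preserved by sums, by external products, and by linear maps on homology.

\begin{theo}\label{theo-main}
For $m\geqslant1$ and $(g,n)\neq(0,0)$, the function $w\mapsto Z_{g,n}(w)$ on $\ZZ_{>0}^m$ is regular. Consequently, for fixed $g\geqslant1$, $|\mu|$ and $|\nu|$, there are finitely many $R_j\in\R_{|\mu|+|\nu|}$ and $Q_j\in\Q_\delta$ such that
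$$F^\delta_{g,b}(\mu,\nu)(y)=\sum_jR_j(\mu,\nu)\,Q_j(y).$$
In particular, each series $F^\delta_{g,b}(\mu,\nu)$ is quasi-modular for $\Gamma_0(2^{1+\delta})$, and for each $a$ the invariant $\N^\delta_{g,aE+bF}(\mu,\nu)$ is piecewise quasi-polynomial in $(\mu,\nu)$.
\end{theo}

\begin{proof}
By \eqref{eq-F}, it suffices to prove the first claim. We use induction on $n$.

Let $n=0$. By Proposition \ref{prop-X}, only $g=1$ matters. Put
$$H(y)=\sum_{d\geqslant1}\tsig(d)y^d=G_2(y)-G_2(y^2).$$
Since $\tsig(2d)=2\tsig(d)$, the even and odd parts of $H$ are $2H(y^2)$ and $H(y)-2H(y^2)$. We have $Z_{1,0}(w)=2\,\partial^{m-1}Q\cdot[D^m]$, where $Q$ depends only on the parity of $\|w\|$. It is $H$ or $0$ if $\delta=0$, and the even or odd part of $H$ if $\delta=1$. In all cases $Q\in\Q_\delta$, so $Z_{1,0}$ is regular.

Let $n\geqslant1$, and consider a graph $\Gamma$ that contributes to \eqref{eq-rec} for some $w$. By Propositions \ref{prop-fiber} and \ref{prop-P}, each vertex of $\Gamma_P\setminus\{v_0\}$ has genus $0$, one edge and one leg. As $\Gamma$ is connected, each vertex of $\Gamma_X$ is then adjacent to $v_0$. Borrowing a word from \cite{BS}, call a vertex of $\Gamma_X$ with $g_v=n_v=0$ a \emph{joint}. By Proposition \ref{prop-fiber} a joint has two edges, so it either closes a cycle at $v_0$ or leads to a leg. There are thus at most $g+m$ joints, at most $g+n$ other vertices in $\Gamma_X$, and at most $m$ vertices in $\Gamma_P$. Since $b_1(\Gamma)\leqslant g$, the graph belongs to a finite list that does not depend on $w$.

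Fix such a graph, and view its summand in \eqref{eq-rec} as a function of $(w,k)$. We extend it by zero where the positivity or balancing conditions fail; the indicator function of these conditions lies in $\R_{m+r}$. The factor of $v_0$ is either $[\pt]$ or a class polynomial in the weights times some $(\partial^jG_2)(y^2)$, so it is regular. The vertices of $\Gamma_X$ other than joints give regular factors by induction. Each remaining vertex has two equal weights, and gives a fixed class divided by that weight. For a vertex of $\Gamma_P\setminus\{v_0\}$, we cancel this denominator against the factor $k_e$ of its edge. For a joint, we cancel it against the factor $k_e$ of an edge joining it to $v_0$. These edges are all distinct, so the summand is regular in $(w,k)$.

For given $w$, the summand has finite support in $k$, because $k_e>0$ and $\|k\|=\|w\|$. Expand it in a basis of $\Q_\delta\otimes H_*(D^m,\QQ)$, and apply Lemma \ref{lem-sum} to each coefficient, once for each $k_e$. This shows that the sum over $k$ is regular in $w$, and so is the finite sum over $\Gamma$.
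\end{proof}

If one prefers unlabeled free contact points, the invariants are divided by $|\mathrm{Aut}(\nu)|$. This number is constant on the faces of the arrangement $\{\nu_i=\nu_j\}$, so the theorem holds with either convention.

\begin{expl}
Take $g=2$, $\mu=(w)$ and $\nu=\emptyset$, so that $n=1$. Since $Z_{2,0}=0$, the vertex $v_0$ has genus $1$. It is joined either to a vertex of genus $1$ by one edge of weight $w$, or to a joint by two edges of weight $w/2$. In both cases the projection to the leg has degree $w^2$, and \eqref{eq-rec} gives
$$F^\delta_{2,w/2}\big((w),\emptyset\big)=2w^3(\partial G_2)(y^2)\sum_{\substack{d\geqslant 1\\ \delta d\equiv w\bmod2}}\tsig(d)y^d\ +\ \frac{w^3}{4}(\partial^2G_2)(y^2),$$
where the last term is present only for even $w$.
\end{expl}

\begin{thebibliography}{AMW}

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014), 1611--1667.

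\bibitem[AB]{AB} F.~Ardila and E.~Brugall\'e, \emph{The double Gromov--Witten invariants of Hirzebruch surfaces are piecewise polynomial}, Int. Math. Res. Not. (2017), 614--641.

\bibitem[Be]{Be} M.~Beck, \emph{A closer look at lattice points in rational simplices}, Electron. J. Combin. \textbf{6} (1999); arXiv:math/0306034.

\bibitem[Bl1]{Bl1} T.~Blomme, \emph{Floor diagrams and enumerative invariants of line bundles over an elliptic curve}, Compos. Math. \textbf{159} (2023); arXiv:2112.05439.

\bibitem[Bl2]{Bl2} T.~Blomme, \emph{Gromov--Witten invariants of bielliptic surfaces}, arXiv:2401.01627.

\bibitem[BC]{BC} T.~Blomme and F.~Carocci, \emph{Correlated Gromov--Witten invariants}, SIGMA \textbf{21} (2025), 046; arXiv:2409.09472.

\bibitem[BS]{BS} T.~Blomme and V.~Schleis, \emph{Tropical M\"obius strips and ruled surfaces}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{35} (2026), 297--350. Our numbering and comments refer to arXiv:2309.06995.

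\bibitem[Bo]{Bo} P.~Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, Selecta Math. \textbf{27} (2021); arXiv:1904.10311.

\bibitem[CH]{CH} L.~Caporaso and J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. \textbf{131} (1998), 345--392.

\bibitem[CP]{CP} Y.~Cooper and R.~Pandharipande, \emph{A Fock space approach to Severi degrees}, Proc. Lond. Math. Soc. \textbf{114} (2017), 476--494.

\bibitem[IP]{IP} E.-N.~Ionel and T.~H.~Parker, \emph{The symplectic sum formula for Gromov--Witten invariants}, Ann. of Math. \textbf{159} (2004), 935--1025.

\bibitem[KZ]{KZ} M.~Kaneko and D.~Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 165--172.

\bibitem[KLR]{KLR} B.~Kim, H.~Lho and H.~Ruddat, \emph{The degeneration formula for stable log maps}, Manuscripta Math. \textbf{170} (2023); arXiv:1803.04210.

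\bibitem[Li1]{Li1} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001), 509--578.

\bibitem[Li2]{Li2} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002), 199--293.

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology \textbf{45} (2006), 887--918.

\bibitem[St]{St} B.~Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A \textbf{72} (1995), 302--309.

\end{thebibliography}

\end{document}
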